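# Secondary polytopes over graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The associahedron can be realized as a deformation of the permutahedron, or as the secondary polytope of a convex polygon. The first realization was extended to graphs by A. Postnikov, to signed paths by C. Hohlweg and C. Lange, and to signed trees by V. Pilaud. We extend the second one to every connected graph $G$ with every signature, and recover the first as its limit. The polygon is replaced by a point configuration over $G$, and affine functions by the harmonic functions of a random walk on $G$. The resulting secondary polytope has explicit vertex and facet descriptions, and its face lattice depends only on the signed graph. For an unsigned graph it is the graph associahedron, with the mean exit times from the tubes as facet normals.

We also prove a converse. We determine, near these polytopes, all realizations of a graph associahedron whose facets are still Cartesian products. For almost every graph, they all come from random walks, and the walk can be read off from the normal fan.

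## 1. Introduction

The *associahedron* is a simple polytope whose faces correspond to the dissections of a convex polygon. Its systematic realizations fall into three families [CSZ15, PSZ23]. The first consists of deformed permutahedra, such as those of J.-L. Loday [Lo04] and of C. Hohlweg and C. Lange [HL07]. The second consists of the polytopes realizing compatibility fans [CFZ02, CSZ15]. The third consists of the *secondary polytopes* of convex polygons, due to I. Gelfand, M. Kapranov and A. Zelevinsky [GKZ94]. Only in this last family does the normal fan vary continuously.

The *graph associahedra* of M. Carr and S. Devadoss [CD06] contain the associahedron as the case of a path. Their classical realizations [CD06, Po09, Ze06] share one normal fan, the nested fan, and belong to the first family. V. Pilaud [Pi13] asked for a variety of realizations comparable to that of the associahedron. For trees, he merged the constructions of [Po09] and [HL07] into his *signed tree associahedra*. T. Manneville and V. Pilaud [MP17] then extended compatibility fans to all graphs. To our knowledge, the third family has had no such extension, apart from the special cases of permutahedra and cyclohedra (see [GKZ94, CZ12]).

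This paper provides it, for all connected graphs and all signatures. Sort the vertices of a polygon from left to right. Functions that are affine in the horizontal coordinate are then the harmonic functions of a nearest neighbor walk on a path. We replace this walk by an arbitrary killed random walk on a graph $G$. Chords, convex position, lower envelopes and their integrals all keep a meaning, and they define a secondary polytope.

Our main result, Theorem 17, describes this polytope. In the unsigned case it reads as follows. For a tube $S$, let $u_S(v)$ be the mean time that the walk started at $v$ spends in $S$ before leaving it or dying. Then

$$\Big\{x\in\mathbb R^V \;\Big|\; \langle x,u_S\rangle\ge \tfrac12\|u_S\|^2 \text{ for all tubes } S, \text{ with equality for } S=V\Big\}$$

is the graph associahedron of $G$. For a signed tree, we obtain the face lattice of the signed tree associahedron. For a signed path, the normal fans are exactly the secondary fans of convex polygons (Proposition 20). When the killing rate tends to $1$, the fans converge to those of [Lo04, HL07, Po09, Pi13] (Proposition 21). All these constructions are thus members or limits of a single family.

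Any simple polytope can be perturbed, so a continuous family of realizations is not remarkable in itself. But a generic perturbation destroys the decomposition of the facets as Cartesian products, and ours preserves it. Theorem 23 determines, for every graph, all nearby realizations with this property. For almost every graph they are secondary polytopes, up to normal equivalence. This result is local. The question of C. Ceballos and G. M. Ziegler [CZ12] on the topology of the whole realization space is not settled here.

Several ideas are borrowed. Integrating over fibers comes from L. Billera and B. Sturmfels [BS92]. Our sweep is a parametric optimal stopping problem, which in the unsigned case computes the Gittins index [Gi79, Wh80]. Its monotonicity is an instance of the $n$-step property of linear complementarity problems [PC85]. Matrices supported on a graph were related to nested complexes in other ways in [LP16, MUWY18].

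## 2. Signed graph associahedra

We fix a connected simple graph $G=(V,E)$ with $\nu\ge2$ vertices and a *signature* $V=V^-\sqcup V^+$. We write $\varepsilon_v=\pm1$ for the sign of $v$, and call $G$ *unsigned* if $V^+=\varnothing$. We denote by $\mathbf 1_B$ the characteristic vector of $B\subseteq V$, and set $\mathbf 1=\mathbf 1_V$, $e_v=\mathbf 1_{\{v\}}$ and $B+v=B\cup\{v\}$. Normal fans are outer normal fans.

A linear order $\sigma=(\sigma_1,\dots,\sigma_\nu)$ on $V$ has *initial segments* $B_i=\{\sigma_1,\dots,\sigma_i\}$ and *chamber*
$$K_\sigma=\{\tau\in\mathbb R^V\mid \tau_{\sigma_1}\le\dots\le\tau_{\sigma_\nu}\}.$$
These chambers form the *braid fan*. Two of them are adjacent when their orders differ by exchanging two consecutive vertices $u,v$. We denote their common wall by $(B,u,v)$, where $B$ is the set of vertices preceding $u$ and $v$.

**Definition 1.** The *contact set* of $B\subseteq V$ is
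$$C_B=(V^-\setminus B)\cup(V^+\cap B).$$
The wall $(B,u,v)$ is *essential* if $u$ and $v$ lie in the same connected component of $G-(C_B\setminus\{u,v\})$.

The map $B\mapsto C_B$ is a bijection on the subsets of $V$.

We use the following result of [Pi13, Sections 4.2, 4.3 and 5.1]. For a signed tree $T$, the normal fan of the signed tree associahedron $\mathsf{Asso}(T)$ coarsens the braid fan. Two adjacent chambers lie in the same maximal cone if and only if the path of $T$ from $u$ to $v$ contains a negative vertex following $u,v$ or a positive vertex preceding them. For a path, $\mathsf{Asso}(T)$ is the associahedron of [HL07].

**Definition 2.** Let $\mathcal F(G)$ be the normal fan of the Minkowski sum $\sum_\pi\mathsf{Asso}(\pi)\subset\mathbb R^V$, taken over all paths $\pi$ of $G$ with their induced signs. A *signed graph associahedron* of $G$ is a polytope with the face lattice of this sum.

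**Lemma 3.** *The fan $\mathcal F(G)$ coarsens the braid fan. Two adjacent chambers lie in the same maximal cone if and only if their common wall is not essential.*

*Proof.* The two chambers select different vertices of the sum if and only if they do so for some summand. By the result above, this happens if and only if some path joins $u$ to $v$ and avoids $C_B\setminus\{u,v\}$. ∎

A coarsening of the braid fan is determined by the walls that it keeps. This identifies $\mathcal F(G)$ in the known cases.

**Example 4 (Signed tree).** If $G$ is a tree, then $\mathcal F(G)$ is the spine fan of [Pi13].

**Example 5 (Unsigned graph).** A *tube* is a non-empty vertex set inducing a connected subgraph. Two tubes are *far* if they are disjoint and non-adjacent. A *tubing* is a set of proper tubes that are pairwise nested or far. The *nested fan* has a maximal cone for each maximal tubing. The chamber $K_\sigma$ lies in the cone of the tubing formed by the components of the graphs $G[B_i]$ for $i<\nu$. Crossing $(B,u,v)$ changes this tubing exactly when $u$ and $v$ are connected in $G[B+u+v]$. Thus $\mathcal F(G)$ is the nested fan.

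**Example 6 (Square).** Consider the cycle $abcd$ with $a,c$ negative and $b,d$ positive. Then $\{\tau_b,\tau_d\le\tau_a,\tau_c\}$ is a maximal cone with four facets. Signed graph associahedra need not be simple.

## 3. Configurations over a graph

### 3.1. Harmonic extensions

A *walk* on $G$ is a non-negative matrix $p$ such that $p(v,w)>0$ exactly when $vw\in E$, and whose row sums are at most $1$ and not all equal to $1$. The missing mass is the probability of dying. Let $L=\mathrm{Id}-p$.

Since $G$ is connected, the walk dies almost surely. Each principal submatrix $L_S$ is therefore invertible, with $L_S^{-1}=\sum_{k\ge0}p_S^k$. The entries of $L_S^{-1}$ are non-negative, and the entry $(v,w)$ is positive exactly when $v$ and $w$ are connected in $G[S]$. This gives the *maximum principle*: if $f\ge0$ on $C$ and $Lf\ge0$ outside $C$, then $f\ge0$.

A function $f\in\mathbb R^V$ is *harmonic* at $v$ if $Lf(v)=0$. For $C\subseteq V$, let $H_Cf$ be the unique function equal to $f$ on $C$ and harmonic outside $C$. In particular $H_\varnothing f=0$.

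For $v\notin C$, let $h_{C,v}=H_{C+v}\,e_v$. It is a positive multiple of the column $v$ of $L_{V\setminus C}^{-1}$, extended by zero. Hence $h_{C,v}\ge0$, its support is the component of $v$ in $G-C$, and $Lh_{C,v}(v)>0$. Moreover

$$H_{C+v}f-H_Cf=\big(f(v)-H_Cf(v)\big)\,h_{C,v},\tag{1}$$

since both sides agree on $C+v$ and are harmonic elsewhere.

### 3.2. Convex position

A *configuration* over $G$ is a pair $(p,y)$, where $p$ is a walk and $y\in\mathbb R^V$. We picture it as the set of points $(v,y(v))$ in $G\times\mathbb R$, and we picture $H_Cy$ as the chord through the points of $C$.

**Definition 7.** The configuration $(p,y)$ is in *convex position* if
$$\varepsilon_v\big(y(v)-H_Cy(v)\big)>0\qquad\text{for all } C\subseteq V \text{ and } v\notin C.$$

Such configurations exist for every walk and every signature. Indeed, take $w$ with $Lw>0$, and set $y(v)=\varepsilon_vw(v)$. By the maximum principle, $|H_Cy|\le H_Cw$. Outside $C$, we have $w-H_Cw=L_{V\setminus C}^{-1}(Lw)>0$.

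**Example 8 (Unsigned graph, continued).** Here convex position means that $\mu=-Ly$ is positive. Sufficiency was just shown, and necessity is the case $C=V\setminus\{v\}$.

**Example 9 (Signed path).** Let $Q$ be a convex polygon whose vertices $(x_v,y_v)$ satisfy $x_0<\dots<x_{\nu+1}$. After a shear and a translation, $y_0=y_{\nu+1}=0$. Give $v\in\{1,\dots,\nu\}$ a negative sign if it lies on the lower hull, and a positive sign otherwise.

Let the walk step from $v$ to $v\pm1$ so that the mean of $x$ is preserved, and die at $0$ and $\nu+1$. Then $H_Cy$ is the polygonal line through the vertices of $C\cup\{0,\nu+1\}$. Definition 7 is the usual strict convexity of $Q$.

From now on, $(p,y)$ is in convex position. We write
$$H^B=H_{C_B},\qquad \varphi_B=H^By,\qquad d_{B,v}=\varphi_{B+v}-\varphi_B\quad(v\notin B).$$

**Lemma 10.** *Let $v\notin B$ and $C=C_B\setminus\{v\}$. Then $d_{B,v}$ is a positive multiple of $h_{C,v}$. Moreover, there is a linear form $t_{B,v}$ on $\mathbb R^V$ such that*
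$$H^{B+v}\omega-H^B\omega=t_{B,v}(\omega)\,d_{B,v}\qquad\text{for all }\omega\in\mathbb R^V.$$

*Proof.* The pair $(C_B,C_{B+v})$ equals $(C,C+v)$ if $v$ is positive, and $(C+v,C)$ if $v$ is negative. By (1),
$$H^{B+v}\omega-H^B\omega=\varepsilon_v\big(\omega(v)-H_C\omega(v)\big)h_{C,v}.$$
For $\omega=y$, the coefficient is positive by convex position. ∎

In particular, the chord $\varphi_B$ rises as $B$ grows.

**Lemma 11.** *For any wall $(B,u,v)$, the points $\varphi_B,\varphi_{B+u},\varphi_{B+v},\varphi_{B+u+v}$ are coplanar. The scalar products*
$$\langle d_{B,u},d_{B+u,v}\rangle\qquad\text{and}\qquad\langle d_{B,v},d_{B+v,u}\rangle$$
*are non-negative. If the wall is essential, at least one of them is positive. Otherwise both vanish, $d_{B,u}=d_{B+v,u}$ and $d_{B,v}=d_{B+u,v}$.*

*Proof.* Let $C=C_B\setminus\{u,v\}$. The four contact sets are $C$, $C+u$, $C+v$ and $C+u+v$, in some order. The differences of the four points vanish on $C$ and are harmonic outside $C+u+v$. They thus lie in a space of dimension $2$. The scalar products are non-negative by Lemma 10.

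If the wall is essential, then $h_{C,u}(v)>0$. One of the two steps adding $u$ is a positive multiple of $h_{C,u}$, and both steps adding $v$ are positive at $v$. So one of the scalar products is positive.

If the wall is not essential, then $u$ and $v$ lie in distinct components of $G-C$. Adding $u$ changes $\varphi$ only on the component of $u$, in a way that does not depend on whether $v$ has been added. The same holds with $u$ and $v$ exchanged. ∎

### 3.3. Lower envelopes

**Definition 12.** Let $\omega\in\mathbb R^V$ be a height function. For $v\in V$, let $g^\omega(v,\cdot)$ be the convex function on $[\varphi_\varnothing(v),\varphi_V(v)]$ whose graph is the lower convex hull of the planar points
$$\big(H_Cy(v),\,H_C\omega(v)\big),\qquad C\subseteq V.$$
The *secondary function* of $(p,y)$ is
$$\Phi(\omega)=\sum_{v\in V}\int_{\varphi_\varnothing(v)}^{\varphi_V(v)}g^\omega(v,s)\,ds.$$

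For a polygon, $g^\omega(v,\cdot)$ is the restriction of the usual lower envelope to the vertical line through $v$. So $\Phi$ is a discrete version of the integral of the lower envelope, which is the support function of the secondary polytope in [GKZ94].

## 4. Secondary fan

To compute lower envelopes, we sweep them with supporting lines of increasing slope $t$. This amounts to minimizing $H_C(\omega-ty)$ over $C$.

### 4.1. The obstacle problem

For $C\subseteq V$, let $O_C$ be the closed orthant of vectors that are non-positive on $C$ and non-negative outside $C$. Define a linear map by
$$R_Cf=(f-H_Cf)+LH_Cf.$$
The following lemma is standard in optimal stopping and linear complementarity.

**Lemma 13.** *There is a homeomorphism $R$ of $\mathbb R^V$ with the following property. If $R(f)\in O_C$, then $R(f)=R_Cf$, and $H_Cf\le H_{C'}f$ for all $C'\subseteq V$.*

*Proof.* Consider the functions $\psi$ with $\psi\le f$ and $L\psi\le0$. They include large negative multiples of $L^{-1}\mathbf 1$. By the maximum principle, each of them satisfies $\psi\le H_{C'}f$ for all $C'$.

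Their pointwise supremum is again such a function. At each vertex, it satisfies one of the two inequalities with equality, since its value there could otherwise be raised. Any $\psi$ with this complementarity property equals $H_Cf$ for $C=\{v\mid\psi(v)=f(v)\}$. It is therefore unique, and equal to $\min_{C'}H_{C'}f$.

For this $\psi$, set $R(f)=(f-\psi)+L\psi$. The two summands are $\max(R(f),0)$ and $\min(R(f),0)$. Hence $R$ is bijective, with inverse
$$r\longmapsto L^{-1}\min(r,0)+\max(r,0).$$
If $R(f)\in O_C$, then $\psi=f$ on $C$ and $L\psi=0$ outside $C$. So $\psi=H_Cf$ and $R(f)=R_Cf$. Finally, $R^{-1}$ is a continuous bijection which is linear on each orthant, so $R$ is continuous. ∎

### 4.2. Sweeping

**Proposition 14.** *There is a surjective map $\tau:\mathbb R^V\to\mathbb R^V$ with the following property. Whenever*
$$\{v\mid\tau_v(\omega)<t\}\subseteq B\subseteq\{v\mid\tau_v(\omega)\le t\},$$
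*we have $H^B(\omega-ty)\le H_C(\omega-ty)$ for all $C\subseteq V$.*

*Proof.* For every $C$ and $v$, the number $R_Cy(v)$ is non-zero with sign $\varepsilon_v$. For $v\notin C$, this is Definition 7. For $v\in C$, let $C'=C\setminus\{v\}$ and apply $L$ to (1):
$$R_Cy(v)=LH_Cy(v)=\big(y(v)-H_{C'}y(v)\big)\,Lh_{C',v}(v).$$

The function $t\mapsto R(\omega-ty)(v)$ is continuous and piecewise linear, with finitely many pieces. Its slopes have the form $-R_Cy(v)$, so they all have sign $-\varepsilon_v$. It therefore has a unique zero $\tau_v(\omega)$. Its sign is $\varepsilon_v$ before this zero and $-\varepsilon_v$ after it. For $B$ as in the statement, we get $R(\omega-ty)\in O_{C_B}$, and Lemma 13 gives the inequality.

For surjectivity, fix $a\in\mathbb R^V$. Let $B(s)=\{v\mid a_v\le s\}$ and
$$r_t(v)=-\int_{a_v}^t R_{C_{B(s)}}y(v)\,ds .$$
The same signs show that $r_t\in O_{C_{B(t)}}$. On this orthant, $R^{-1}$ is the inverse of $R_{C_{B(t)}}$. So the continuous path $R^{-1}(r_t)$ has derivative $-y$, except at finitely many times. It thus equals $\omega-ty$ for some $\omega$. Since $r_{a_v}(v)=0$ for all $v$, we have $\tau(\omega)=a$. ∎

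Define $\Theta:\mathbb R^V\to\mathbb R^V$ on each chamber $K_\sigma$ by
$$\Theta(\tau)=\sum_{i=1}^\nu\tau_{\sigma_i}\big(\varphi_{B_i}-\varphi_{B_{i-1}}\big).$$
It is the continuous map which is linear on chambers and sends $\mathbf 1_{V\setminus B}$ to $\varphi_V-\varphi_B$. Let also $D=H^V-H^\varnothing$.

**Proposition 15.** *The linear map $D$ is invertible, and $\Theta\circ\tau=D$. The map $\Theta$ is a homeomorphism, and is linear on each cone of $\mathcal F(G)$.*

*Proof.* If $D\omega=0$, then $H_{V^+}\omega=H_{V^-}\omega$. This function is harmonic everywhere, hence zero. It also equals $\omega$ on both $V^+$ and $V^-$. So $\omega=0$.

Suppose that $\tau(\omega)\in K_\sigma$. At $t=\tau_{\sigma_i}(\omega)$, Proposition 14 applies to both $B_{i-1}$ and $B_i$. Hence $H^{B_{i-1}}(\omega-ty)=H^{B_i}(\omega-ty)$, that is,
$$H^{B_i}\omega-H^{B_{i-1}}\omega=\tau_{\sigma_i}(\omega)\big(\varphi_{B_i}-\varphi_{B_{i-1}}\big).\tag{2}$$
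Summing over $i$ gives $D\omega=\Theta(\tau(\omega))$.

Since $D$ is bijective and $\tau$ is surjective, $\Theta$ is bijective. Being linear on chambers, it is a homeomorphism. By Lemma 11, its linear pieces agree across inessential walls. By Lemma 3, it is then linear on each cone of $\mathcal F(G)$. ∎

The images under $\Theta$ of the cones of $\mathcal F(G)$ therefore form a complete fan isomorphic to $\mathcal F(G)$. We call it the *secondary fan* of $(p,y)$.

**Remark 16.** Let $k$ be a positive function with $Lk\ge0$. The *Doob transform* replaces $p(v,w)$ by $p(v,w)k(w)/k(v)$, and $y$ by $y/k$. It preserves convex position and divides every $\varphi_B$ by $k$. It thus changes the secondary fan only by a linear isomorphism.

## 5. Secondary polytope

### 5.1. Vertex and facet descriptions

By Proposition 15, the points $\varphi_{B_0},\dots,\varphi_{B_\nu}$ of a linear order $\sigma$ are affinely independent. Let $c_\sigma\in\mathbb R^V$ be their circumcenter. Define the linear form
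$$\ell(\omega)=\langle\varphi_V,H^V\omega\rangle-\langle\varphi_\varnothing,H^\varnothing\omega\rangle.$$

**Theorem 17.** *Let $(p,y)$ be a configuration in convex position over a connected signed graph $G$. The following three descriptions define the same polytope $\Sigma(p,y)$, which we call its* secondary polytope*:*

1. *the convex hull of the points $c_\sigma$, for all linear orders $\sigma$ on $V$;*
2. *the set of points $c$ such that $\|c-\varphi_B\|\le\|c-\varphi_\varnothing\|=\|c-\varphi_V\|$ for all $B\subseteq V$;*
3. *the polytope determined by $\displaystyle\max_{c\in\Sigma(p,y)}\langle c,D\omega\rangle=\ell(\omega)-\Phi(\omega)$ for all $\omega\in\mathbb R^V$.*

*Its normal fan is the secondary fan $\Theta(\mathcal F(G))$. In particular, $\Sigma(p,y)$ is a signed graph associahedron of $G$.*

The conditions in (2) are linear in $c$. They describe a face of the farthest-point Voronoi diagram of the points $\varphi_B$.

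**Example 18 (Unsigned graph, continued).** Here $\varphi_\varnothing=y$. The function $u_B=\varphi_B-y$ vanishes outside $B$ and equals $L_B^{-1}\mu$ on $B$, where $\mu=-Ly$. For $\mu=\mathbf 1$, it is the mean exit time from $B$.

It is the sum of the functions $u_S$ over the components $S$ of $G[B]$, and these have disjoint supports. Setting $x=c-y$, description (2) becomes
$$\langle x,u_V\rangle=\tfrac12\|u_V\|^2,\qquad\langle x,u_S\rangle\ge\tfrac12\|u_S\|^2\quad\text{for all proper tubes }S.$$
By Example 5, this is the graph associahedron of $G$, with one facet for each proper tube.

**Example 19 (Unsigned path).** Take $p(v,v\pm1)=\frac12$ and $\mu=\mathbf 1$. For the tube $S=\{a+1,\dots,b-1\}$, we get $u_S(v)=(v-a)(b-v)$ on $S$. For $\nu=3$, this gives the pentagon
$$3x_1+4x_2+3x_3=17,\qquad x_1,x_2,x_3\ge\tfrac12,\qquad x_1+x_2\ge2,\qquad x_2+x_3\ge2.$$

### 5.2. Proof of Theorem 17

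Let $\Sigma$ be the convex hull in (1).

*Support function.* Fix $\omega$ and any linear order $\sigma$. Write $d_i=\varphi_{B_i}-\varphi_{B_{i-1}}$ and $t_i=t_{B_{i-1},\sigma_i}(\omega)$. By Lemma 10, $D\omega=\sum_it_id_i$.

For $v\in V$, let $g_\sigma(v,\cdot)$ be the piecewise linear function through the points $(\varphi_{B_i}(v),H^{B_i}\omega(v))$, for $0\le i\le\nu$. By Lemma 10, the abscissae are non-decreasing. The $i$th piece is either a single point or a segment of slope $t_i$.

The circumcenter satisfies $\langle c_\sigma,d_i\rangle=\frac12(\|\varphi_{B_i}\|^2-\|\varphi_{B_{i-1}}\|^2)$. Integration by parts therefore gives
$$\sum_{v\in V}\int g_\sigma(v,s)\,ds=\ell(\omega)-\sum_i t_i\,\frac{\|\varphi_{B_i}\|^2-\|\varphi_{B_{i-1}}\|^2}{2}=\ell(\omega)-\langle c_\sigma,D\omega\rangle.\tag{3}$$

We always have $g_\sigma\ge g^\omega$, because $g^\omega(v,\cdot)$ is convex and lies below the breakpoints of $g_\sigma(v,\cdot)$.

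Suppose now that $\tau(\omega)\in K_\sigma$, and let $t=\tau_{\sigma_i}(\omega)$. Proposition 14 says that both ends of the $i$th piece lie on the lowest line of slope $t$ meeting the points of Definition 12. So $g_\sigma=g^\omega$ in this case.

By (3), it follows that $\max_\sigma\langle c_\sigma,D\omega\rangle=\ell(\omega)-\Phi(\omega)$. This is description (3). It also follows that $c_\sigma$ maximizes over $\Sigma$ every functional in the full-dimensional cone $\Theta(K_\sigma)$. Hence $c_\sigma$ is a vertex of $\Sigma$, and its normal cone contains $\Theta(K_\sigma)$.

*Inequalities.* The support function of $\Sigma$ is linear on each cone $\Theta(K_\sigma)$. So $\Sigma$ is cut out by its supporting inequalities in the directions generating these cones, namely $\pm(\varphi_V-\varphi_\varnothing)$ and the vectors $\varphi_V-\varphi_B$. Choosing $\sigma$ with $B$ as an initial segment, these inequalities are
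$$\langle c,\varphi_V-\varphi_B\rangle\le\tfrac12\big(\|\varphi_V\|^2-\|\varphi_B\|^2\big),$$
with equality for $B=\varnothing$. This is description (2).

*Normal fan.* Let $\sigma$ and $\sigma'$ be adjacent along the wall $(B,u,v)$. Their chains differ only in the points $\varphi_{B+u}$ and $\varphi_{B+v}$.

If the wall is not essential, the four points of Lemma 11 form a rectangle. A point equidistant from three of them is equidistant from the fourth, so $c_\sigma=c_{\sigma'}$.

Suppose that the wall is essential. Since $\Theta$ is a homeomorphism, the cones $\Theta(K_\sigma)$ and $\Theta(K_{\sigma'})$ lie on opposite sides of their common facet. The span of this facet contains $\varphi_{B+u+v}-\varphi_B$, and it strictly separates $d_{B,u}$ from $d_{B,v}$. So in the plane of the four points, $\varphi_{B+u}$ and $\varphi_{B+v}$ lie on opposite sides of the line through $\varphi_B$ and $\varphi_{B+u+v}$.

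By Lemma 11, both points see the segment $[\varphi_B,\varphi_{B+u+v}]$ under an angle of at least $\pi/2$, and one of the two angles is obtuse. The sum of these angles exceeds $\pi$. Hence the four points are not on a circle, and $c_\sigma\ne c_{\sigma'}$.

Each maximal normal cone of $\Sigma$ is a convex union of cones $\Theta(K_\sigma)$, so these are connected through walls. We have shown that two adjacent ones belong to the same normal cone exactly when their wall is not essential. By Lemma 3 and Proposition 15, the normal fan of $\Sigma$ is $\Theta(\mathcal F(G))$. ∎

### 5.3. Further geometric properties

We now place the classical constructions in our family. Recall from [GKZ94] that the secondary fan of a convex polygon has one maximal cone for each triangulation. It consists of the heights whose lower envelope is affine on each triangle. We consider fans modulo their lineality spaces.

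**Proposition 20.** *Up to linear isomorphism, the secondary fans over signed paths are exactly the secondary fans of convex polygons.*

*Proof.* Consider a polygon as in Example 9. Modulo affine functions, we may assume that the heights vanish at $0$ and $\nu+1$. A plane section of a polytope is the convex hull of the sections of the segments between its vertices. So $g^\omega(v,\cdot)$ is the restriction of the lower envelope to the line $x=x_v$.

For a triangulation $T$, let $\Phi_T(\omega)$ be the sum of the integrals, along these lines, of the interpolation of $\omega$ on $T$. It is a linear form in $\omega$. We have $\Phi\le\Phi_T$, with equality on the cone of $T$.

Two distinct triangulations $T,T'$ contain two crossing diagonals. At least one of them, say $ab\in T'$, satisfies $a+1<b$. For $\omega$ interior to the cone of $T$, the lift of $ab$ lies strictly above the lower envelope at $x_{a+1}$. Hence $\Phi_{T'}\neq\Phi_T$. The domains of linearity of $\Phi$ are thus the cones of the triangulations. By Theorem 17, the map $D$ sends them to the maximal cones of our secondary fan.

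Conversely, let $(p,y)$ be in convex position over the path $1,\dots,\nu$. Apply the Doob transform with $k=L^{-1}(e_1+e_\nu)$. The new walk dies only at $1$ and $\nu$, and we regard these deaths as steps to $0$ and $\nu+1$. Let $x_v$ be the probability of reaching $\nu+1$ from $v$. It increases strictly from $x_0=0$ to $x_{\nu+1}=1$, and its mean is preserved by the walk. We are therefore in the situation of Example 9. ∎

**Proposition 21.** *Let $p$ be any walk on $G$ and let $0<\eta<1$. The configuration $(\eta p,\varepsilon)$ is in convex position, and its secondary fan converges to $\mathcal F(G)$ as $\eta\to0$.*

*If $G$ is a tree or is unsigned, every polytope with normal fan $\mathcal F(G)$ is a Hausdorff limit of polytopes whose normal fans are secondary fans.*

*Proof.* Convex position follows from Section 3.2 with $w=\mathbf 1$. As $\eta\to0$, the map $H_C$ tends to the coordinate projection on $C$. So $\varphi_B$ tends to $\mathbf 1_B-\mathbf 1_{V^-}$, and $\Theta$ tends to the identity.

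For trees and unsigned graphs, $\mathcal F(G)$ is simplicial. Take a polytope with this normal fan. In its equation and its facet inequalities, keep the right hand sides and replace each $\mathbf 1_B$ by $\varphi_B-\varphi_\varnothing$. A small perturbation of the facets of a simple polytope preserves its face lattice and moves its vertices continuously. ∎

This applies to the polytopes of [Lo04, HL07, Po09, Pi13].

## 6. Factorizing realizations

In this section, $G$ is unsigned and $\nu\ge3$. A *realization* is a complete simplicial fan of dimension $\nu-1$ whose rays $r_S$ are indexed by the proper tubes and whose cones correspond to the tubings. We take inner normals as rays. Two realizations are *equivalent* if a linear isomorphism matches the rays with the same index. They are *close* if their rays are close.

Combinatorially, the facet of a tube $S$ is a product of two graph associahedra [CD06]. One factor comes from the tubes inside $S$. The other comes from the tubes containing $S$ or far from $S$. The next definition says that this product is a Cartesian product in the geometric sense.

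**Definition 22.** A realization is *factorizing* if, for every proper tube $S$,
$$\dim\operatorname{span}\{r_U\mid U\subseteq S\}=|S|,\qquad \dim\operatorname{span}\{r_U\mid U\supseteq S\text{ or }U\text{ far from }S\}=\nu-|S|.$$

In any realization, these dimensions are at least the stated values, as one sees from a maximal tubing containing $S$.

Let $b$ be the number of blocks of $G$. For $x\in V$, let $c_x$ be the number of components of the graph $G_x$ obtained by deleting $x$ and its neighbors.

**Theorem 23.** *Let $\mathcal F^\circ$ be the nested fan or a secondary fan of $G$.*

1. *The fan $\mathcal F^\circ$ is factorizing. Near $\mathcal F^\circ$, the equivalence classes of factorizing realizations form a manifold of dimension*
$$2|E|+\sum_{x\in V}(c_x-1)-(b-1).$$
2. *Assume that $G$ is $2$-connected and that $c_x=1$ for all $x$. Then every factorizing realization close enough to a secondary fan is equivalent to a secondary fan. Moreover, every secondary fan is equivalent to that of $(p,-\mathbf 1)$ for a unique walk $p$ whose row sums are all less than $1$.*

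The hypothesis of (2) holds for almost all graphs. In a uniform random graph, each $G_x$ is a uniform random graph on about $\nu/2$ vertices, and so is disconnected with exponentially small probability. For a path, the dimension in (1) is $2\nu-4$, which is that of the space of $(\nu+2)$-gons up to projective maps.

*Proof.* **Normalization.** By the Doob transform with $k=-y$, we may assume that $y=-\mathbf 1$. Let $M=\operatorname{diag}(L\mathbf 1)^{-1}L$. Then $M\mathbf 1=\mathbf 1$, and $M$ is negative on the edges of $G$ and zero at the other off-diagonal positions.

Conversely, any matrix with these properties comes from the unique walk $p(v,w)=-M_{vw}/M_{vv}$, whose row sums are less than $1$. For the nested fan, we take $M=\mathrm{Id}$.

In both cases, the rays are the classes in $W=\mathbb R^V/\mathbb R\mathbf 1$ of the vectors $u_S\in\mathbb R^S$ with $Mu_S=1$ on $S$. We write $M_v$ for the row $v$ of $M$.

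**Gradients.** Call *gradient* a family of linear forms $\lambda_{vw}=-\lambda_{wv}$ on $W$, indexed by the oriented edges, such that

- the forms sum to zero along every cycle, and
- $\lambda_{vw}(e_x)=0$ whenever $x$ is far from $\{v,w\}$.

Equivalently, $\lambda_{vw}=N_v-N_w$ for a matrix $N$ such that $N\mathbf 1$ is constant and the column $x$ is constant on each component of $G_x$. This matrix is unique up to adding a common row.

The conditions on the columns leave $\sum_x(1+\deg x+c_x)$ parameters. The condition on $N\mathbf 1$ imposes $\nu-1$ independent equations, since the diagonal entries are free. Dividing by the common row, the gradients form a vector space of dimension
$$2|E|+\sum_x(c_x-1)+1.$$
The group $\mathbb R_{>0}^b$ acts on it by rescaling each block separately. Our base point is $\lambda^\circ_{vw}=M_v-M_w$, and the action is free near it.

**From gradients to realizations.** Let $S$ be a tube. Since the principal submatrix of $M$ on $S$ is invertible, the forms $\lambda^\circ_e$ along a spanning tree of $G[S]$ are independent on $\mathbb R^S$. The same holds for any gradient $\lambda$ near $\lambda^\circ$. By the cycle condition, the forms $\lambda_e$ with $e\subseteq S$ then cut out a line in $\mathbb R^S$. It is spanned by a vector $r_S$ near $u_S$. These vectors define a realization, since being a complete simplicial fan is an open condition.

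The rays $r_U$ with $U\subseteq S$ lie in $\mathbb R^S$. The rays $r_U$ with $U\supseteq S$ or $U$ far from $S$ are annihilated by all $\lambda_e$ with $e\subseteq S$, and these span a space of dimension $|S|-1$. So the realization is factorizing. In particular, $\mathcal F^\circ$ is.

**Injectivity.** Suppose that two gradients $\lambda,\lambda'$ of this kind give equivalent realizations. The equivalence preserves the rays of the vectors $e_v$, whose only relation is $\sum_v e_v=0$. It is therefore a scalar.

For an edge $e$, the kernel of $\lambda_e$ is the second span in Definition 22 for $S=e$. Hence $\lambda'_e=s_e\lambda_e$ for some scalars $s_e$. The forms along a cycle satisfy only one relation, so $s_e$ is constant on each cycle, and therefore on each block.

**Surjectivity.** Let $(r_S)$ be a factorizing realization close to $\mathcal F^\circ$. The rays of the singletons satisfy one relation, with positive coefficients. After a small change of coordinates and a rescaling, we may thus assume that $r_{\{v\}}=e_v$. The first condition of Definition 22 then gives $r_S\in\mathbb R^S$.

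For an edge $e$, the second condition gives a hyperplane. Choose an equation $\lambda_e$ of it close to $\lambda_e^\circ$. It vanishes on $e_x$ when $x$ is far from $e$, and on $r_S$ when $S\supseteq e$.

By closeness, the forms $\lambda_e$ along any forest are independent. We claim that the forms along any cycle are dependent. Let $S$ be the vertex set of the cycle. If $S=V$, they are $\nu$ forms on a space of dimension $\nu-1$. Otherwise, these $|S|$ forms annihilate the second span for $S$, whose codimension is $|S|-1$.

The forms $\lambda_e$ therefore represent the graphic matroid of $G$. By a theorem of T. Brylawski and D. Lucas [BL76], two real representations of a binary matroid differ by a linear isomorphism and a rescaling of the vectors. So there are non-zero scalars $s_e$ such that the forms $s_e\lambda_e$ sum to zero along every cycle.

The unique relation along a cycle has coefficients close to $1$, and any two edges of a block lie on a common cycle. Normalizing one $s_e$ to $1$ in each block, all $s_e$ are thus close to $1$ and depend continuously on the realization. Then $(s_e\lambda_e)$ is a gradient near $\lambda^\circ$, and its realization is $(r_S)$. This proves (1).

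**Proof of (2).** Each $G_x$ is now non-empty and connected. So there is a unique choice of the common row for which the column $x$ of $N$ vanishes on $G_x$ for every $x$. Thus gradients correspond bijectively and linearly to the matrices $N$ supported on the diagonal and the edges of $G$ such that $N\mathbf 1$ is constant.

If $N$ is close to the matrix $M$ of a secondary fan, we can rescale it so that $N\mathbf 1=\mathbf 1$. It is still negative on the edges, so it comes from a walk.

Finally, suppose that the matrices $M$ and $M'$ of two walks give equivalent fans. The injectivity argument applies, since it only uses the invertibility of the principal submatrices. As $G$ has a single block, it gives $M'=sM$. From $M\mathbf 1=M'\mathbf 1=\mathbf 1$, we get $s=1$. ∎

We conclude with two questions left open by this work.

**Question 24.** Is the space of all factorizing realizations of a graph associahedron connected?

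**Question 25.** For which graphs are the compatibility fans of [MP17] limits of secondary fans?
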